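\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{The smallest local dimension \\ of a Bernoulli convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known lower bounds for the local dimensions of Bernoulli convolutions which hold uniformly in the parameter are not sharp. We find the exact minimum, which is also the best H\"older exponent shared by all of the distribution functions. It equals $0.84497\ldots$ and occurs only at the tetranacci number. The minimum is isolated: the next value of the optimal H\"older exponent is $0.84689\ldots$, and this too occurs at a single parameter. As applications we bound the number of $\beta$-expansions of a point and identify the parameter which minimises the $L^q$-dimension for all large $q$.
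\end{abstract}

\section{Introduction}

Bernoulli convolutions form the simplest family of self-similar measures with overlaps and have been a testing ground for dimension theory since the 1930s. Most of them are very regular. Solomyak \cite{solomyak} showed that almost all are absolutely continuous, and Shmerkin \cite{shmerkin} showed that, outside a set of parameters of dimension zero, their distribution functions are H\"older continuous with every exponent below 1. On the other hand, Erd\H{o}s \cite{erdos} found algebraic parameters at which they are singular. One would therefore like to know how irregular a Bernoulli convolution can be, and which parameter is the worst. For the Hausdorff dimension of the measure this question has been studied with the help of computers by Hare and Sidorov \cite{HS1, HS2}, by Kleptsyn, Pollicott and Vytnova \cite{KPV}, and by Feng and Feng \cite{FF}. The last of these papers shows that the infimum is at least $0.9804085$ and is attained within $10^{-8}$ of the tribonacci number. Here we answer the question exactly for the local dimension, and the worst parameter turns out to be the tetranacci number. We also find the second worst parameter. The proof is elementary, and the numerical inequalities which it needs can be checked on a pocket calculator.

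\subsection{Bernoulli convolutions and Frostman exponents}

For $\beta>1$, the \emph{Bernoulli convolution} $\nu_\beta$ is the law of $\sum_{n \geq 1} \eps_n \beta^{-n}$, where the digits $\eps_n$ are independent and uniformly distributed on $\{0,1\}$. It is carried by $J=[0,L]$, where $L=1/(\beta-1)$, and the overlapping case is $1<\beta<2$. Its \emph{Frostman exponent} is
\[
s(\beta) \ = \ \sup \big\{ \sigma \ : \ \text{for some $C$, \ $\nu_\beta(I) \leq C |I|^\sigma$ for every interval $I$} \big\},
\]
that is, the supremum of the H\"older exponents of the distribution function. The \emph{local dimension} of $\nu_\beta$ at $x$ is the limit of $\log \nu_\beta([x-r,x+r])/\log r$ as $r \to 0$. The corresponding lower limit is at least $s(\beta)$ at every point.

These quantities are governed by a counting problem. A word $\eps_1 \dots \eps_n$ is \emph{admissible} for $x$ if $x$ lies in the \emph{cylinder} $\sum_{i \leq n} \eps_i \beta^{-i} + \beta^{-n}J$. For $\beta<2$ this says that the word is the beginning of a $\beta$-expansion of $x$. Writing $N_n(x)$ for the number of admissible words of length $n$, we have
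\begin{equation} \label{count}
2^{-n} N_n(x) \ \leq \ \nu_\beta \big( [x-L\beta^{-n}, \, x+L\beta^{-n}] \big).
\end{equation}
See \cite{FS} for more on this connection.

\subsection{Uniform lower bounds}

For $k \geq 2$ let $\tau_k \in (1,2)$ be the \emph{multinacci number} defined by $\tau_k^k = \tau_k^{k-1} + \dots + \tau_k + 1$. Thus $\tau_2$ is the golden ratio, $\tau_3 = 1.839286\ldots$ is the tribonacci number and $\tau_4 = 1.927561\ldots$ is the tetranacci number. The smallest local dimension is known for these parameters. It is $\log 2/\log \tau_2 - 1/2$ for $k=2$, by Hu \cite{hu}, and $\frac{k}{k+1} \log 2/\log \tau_k$ for $k \geq 3$, by Feng \cite{feng}.

Much less is known for general $\beta$. Jordan, Shmerkin and Solomyak \cite{JSS} gave lower bounds which tend to 1 as $\beta \to 2$, Fraser and Jordan \cite{FJ} proved that $s(\beta)>1/2$ for all $\beta \in (1,2)$, and Hare and Hare \cite{HH} computed bounds on ranges of parameters. The estimates $0.81$ and $0.82$ of Hare and Sidorov \cite{HS1, HS2} for the Garsia entropy come from bounding the growth of $\max_x N_n(x)$ by machine, and so in effect they concern $s(\beta)$. It is pointed out in \cite{HS1} that, because of the multinacci numbers, no uniform bound of this type can exceed $0.845$. The numerical method of \cite{KPV} also singles out $\tau_4$ as having a smaller Frostman exponent than $\tau_3$. To our knowledge it has remained open whether some other parameter is worse still. We show that none is.

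\section{Results}

Two numbers will play a distinguished role:
\[
s_1 \ = \ \frac{4 \log 2}{5 \log \tau_4} \ = \ 0.84497\ldots \qquad \text{and} \qquad s_2 \ = \ \frac{\log (2/\rho)}{\log \chi} \ = \ 0.84689\ldots .
\]
Here $\chi = 1.888518\ldots$ is the root of $x^5-x^4-x^3-x^2-1$ in $(1,2)$, and $\rho = 1.167303\ldots$ is the positive solution of $\rho^{-4}+\rho^{-5}=1$.

Parameters close to 1 can be handled by throwing digits away, as in the following lemma. Its first part is the argument used in \cite[Section 2.1]{FJ}, where it is credited to Varj\'u. For an infinite set $A \subseteq \N$, write $\nu_{\beta,A}$ for the law of $\sum_{n \in A} \eps_n \beta^{-n}$.

\begin{lma} \label{delete}
Let $\beta>1$.
\begin{enumerate}
\item If $\nu_{\beta,A}(I) \leq C|I|^\sigma$ for every interval $I$, then the same estimate holds for $\nu_\beta$. In particular, $\nu_\beta$ inherits every such estimate from $\nu_{\beta^m}$, for $m \in \N$.
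\item Suppose that the gaps between consecutive elements of $A$ repeat with period $p$, and that $p$ consecutive gaps have sum $q$. If $\beta^{-n} \geq \sum_{j \in A, \, j>n} \beta^{-j}$ for all $n \in A$, then
\[
s(\beta) \ \geq \ \frac{p \log 2}{q \log \beta}.
\]
\end{enumerate}
\end{lma}

\begin{proof}
Conditioning on the digits outside $A$ expresses $\nu_\beta(I)$ as an average of the $\nu_{\beta,A}$-measures of translates of $I$. Since $\nu_{\beta,m\N} = \nu_{\beta^m}$, this proves the first part. For the second, fixing the first $pk$ digits in $A$ confines the sum to an interval of length $c\beta^{-qk}$, with $c>0$ independent of $k$. By hypothesis these $2^{pk}$ intervals have disjoint interiors. Hence $\nu_{\beta,A}(I) \leq 3 \cdot 2^{-pk}$ whenever $|I| \leq c \beta^{-qk}$, and the first part applies.
\end{proof}

Our main theorem identifies the two smallest Frostman exponents and the parameters at which they occur.

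\begin{thm} \label{main}
Let $1<\beta \leq 2$.
\begin{enumerate}
\item For every interval $I$ we have $\nu_\beta(I) \leq 60 \, |I|^{s_1}$.
\item We have $s(\tau_4) = s_1$ and $s(\chi)=s_2$, and in each case the exponent is the local dimension at some point.
\item If $\beta \notin \{\tau_4, \chi\}$, then $s(\beta) > s_2$.
\end{enumerate}
In particular, the least lower local dimension of any Bernoulli convolution at any point is $s_1$, and it occurs only for $\beta=\tau_4$.
\end{thm}

The constant 60 is not optimised, but it does not depend on $\beta$. Part \emph{3.} also shows that $s$ jumps at $\tau_4$: parameters arbitrarily close to $\tau_4$ still have $s(\beta)>s_2$.

One ingredient of the proof is an explicit bound which is of some interest in itself. For $\beta \in (1,2)$ put
\[
\eta \ = \ L-1 \ = \ \frac{2-\beta}{\beta-1}.
\]

\begin{prop} \label{explicit}
Let $3/2<\beta<2$ and suppose that $p>0$ satisfies $(2-\beta)^p + \eta^p \leq 1$. Then
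\[
s(\beta) \ \geq \ \frac{\log 2}{\log \beta} \, - \, \frac{p}{1+p}.
\]
\end{prop}

At the golden ratio one may take $p=1$, which gives Hu's exact value. The choice $p = \log 2/\log(1/\eta)$ is always allowed and gives $s(\beta) \geq 1 - (\log 2+o(1))/|\log(2-\beta)|$ as $\beta \to 2$. Feng's formula shows that the constant $\log 2$ here is best possible.

\subsection{Applications to expansions, $L^q$-dimensions and self-affine sets}

Combining Theorem \ref{main} with \eqref{count} gives a bound on the number of expansions which is valid in every base.

\begin{cor}
For all $\beta \in (1,2)$, $x \in J$ and $n \in \N$,
\[
N_n(x) \ \leq \ 60 \, (2L)^{s_1} \big( 2 \beta^{-s_1} \big)^n .
\]
If $\beta \neq \tau_4$, then $\limsup_n (\max_x N_n(x))^{1/n} \leq 2\beta^{-s_2}$.
\end{cor}

For $\beta = \tau_4$ the rate $2\beta^{-s_1} = 2^{1/5}$ is attained at the midpoint of $J$, see Section \ref{upper}.

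Next, for $q>1$, the \emph{$L^q$-dimension} of $\nu_\beta$ is
\[
D_q(\beta) \ = \ \liminf_{r \to 0} \frac{\log \sum_{j \in \mathbb{Z}} \nu_\beta\big([jr,(j+1)r)\big)^q}{(q-1) \log r}.
\]
The Hausdorff dimension, which corresponds to $q=1$, is minimised at or very near $\tau_3$ by \cite{FF}. For large $q$ the minimiser is different.

\begin{cor}
For every $q \geq 450$, the tetranacci number is the unique minimiser of $D_q(\beta)$ over $\beta \in (1,2]$.
\end{cor}

\begin{proof}
The sum in the definition is at most the $(q-1)$th power of the largest of the masses. Hence $D_q(\beta) \geq s(\beta) \geq s_2$ for $\beta \neq \tau_4$. For $\beta = \tau_4$, keeping only the terms next to a point of local dimension $s_1$ gives $D_q(\tau_4) \leq qs_1/(q-1)$, which is less than $s_2$ when $q \geq 450$.
\end{proof}

Finally, let $0<\alpha \leq 1/2$ and $1<\beta<2$, and let $F$ be the Przytycki--Urba\'nski set \cite{PU}, that is, the attractor of the maps $(x,y) \mapsto (x/\beta, \alpha y)$ and $(x,y) \mapsto (x/\beta+1-1/\beta, \alpha y+1-\alpha)$. Fraser and Jordan \cite{FJ} proved that its Assouad dimension is $\dim_{\mathrm{A}} F = 1+\log(2\beta^{-s(\beta)})/\log(1/\alpha)$. Theorem \ref{main} therefore has the following consequence.

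\begin{cor}
We have $\dim_{\mathrm{A}} F \leq 1+\log(2\beta^{-s_1})/\log(1/\alpha)$, with equality if and only if $\beta = \tau_4$.
\end{cor}

\section{Proofs}

The argument has three stages. We first reduce the problem to a single inequality about returns to the overlap. We then construct the two extremal points, which gives the upper bounds for $s(\tau_4)$ and $s(\chi)$. The last and longest stage gives the lower bounds.

Some of the tools are familiar. Test functions are used to bound Frostman exponents in \cite{KPV}, returns to the overlap are studied in \cite{BD}, and the construction in Section \ref{upper} is an instance of the periodic orbit construction described in \cite{bandt}. The new points are the choice of test functions, the use of the fact that return times are integers, and the coding argument in Section \ref{jump}.

All logarithms are natural. Each numerical inequality below comes from evaluating an explicit elementary expression at a stated point. Until Section \ref{conclusion} we assume that $1<\beta<2$.

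\subsection{Returns to the overlap}

Let $T_0(x) = \beta x$ and $T_1(x) = \beta x-1$. A word is admissible for $x$ exactly when applying the corresponding maps in turn keeps $x$ in $J$. Both digits are available at points of the \emph{overlap} $S=[1/\beta, L/\beta]$. To the left of $S$ the digit 0 is forced, and to the right of $S$ the digit 1 is forced. Let $M_k(x)$ be the number of admissible words of length $k$ which take $x$ into $S$, so that
\[
N_{k+1}(x) \ = \ N_k(x) + M_k(x).
\]

\begin{lma} \label{frostman}
Let $\sigma>0$ and suppose that $g = 2\beta^{-\sigma}>1$. If $C \geq 1$ and $M_k(x) \leq Cg^k$ for all $x \in S$ and $k \geq 0$, then for every interval $I$
\[
\nu_\beta(I) \ \leq \ \frac{2^{1+\sigma}C}{g-1} \, |I|^\sigma .
\]
\end{lma}

\begin{proof}
A point of $J \setminus S$ has a unique orbit until it enters $S$, so the bound on $M_k$ holds throughout $J$. Summing over $k<n$ and using $g<2$ gives $N_n(x) \leq Cg^n/(g-1)$. Since $L>1$, we may assume that $I$ is closed and that $L\beta^{-n-1}<|I| \leq L\beta^{-n}$ for some $n \geq 0$. Every cylinder of level $n$ which meets $I$ contains an endpoint of $I$. Therefore
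\[
\nu_\beta(I) \ \leq \ 2 \cdot 2^{-n} \, \frac{Cg^n}{g-1} \ = \ \frac{2C}{g-1} \, \beta^{-n\sigma},
\]
and $\beta^{-n} < 2|I|$.
\end{proof}

Put $E = \beta/(2-\beta)$, so that $E-1 = 2/\eta$ and $E+1 = 2/(2-\beta)$, and parametrise $S$ by
\[
x(t) \ = \ \frac{\eta (E+t)}{2\beta}, \qquad -1 \leq t \leq 1 .
\]
Direct calculation gives $L-x(t) = x(-t)$ and
\begin{equation} \label{children}
T_1 x(t) \ = \ \frac{\eta(1+t)}{2}, \qquad L - T_0 x(t) \ = \ \frac{\eta(1-t)}{2}.
\end{equation}
Start at $x(t)$, apply $T_1$, and then follow the forced digits until the orbit is next in $S$. Let $r_+ \geq 1$ be the total number of steps and let $x(t_+)$ be the point reached. Define $r_-$ and $t_-$ in the same way, starting with $T_0$. If the orbit never returns we put $r_\pm = \infty$, and any term involving $r_\pm$ below is read as zero.

A forced step multiplies the distance to the boundary of $J$ by at most $\beta$, and the distance from $x(t)$ to this boundary is $\eta(E-|t|)/(2\beta)$. By \eqref{children}, whenever $r_\pm$ is finite we therefore have
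\begin{equation} \label{return}
\beta^{r_\pm}(1 \pm t) \ \geq \ E - |t_\pm| .
\end{equation}
In particular $\beta^{-r_\pm} \leq (1\pm t)/(E-1)$, and so
\begin{equation} \label{pair}
\beta^{-r_+} + \beta^{-r_-} \ \leq \ \eta .
\end{equation}

We say that an exponent $\sigma>0$ is \emph{certified} at $\beta$ if $g=2\beta^{-\sigma}>1$ and there is an even function $w : [-1,1] \to [2/3,1]$ such that
\begin{equation} \label{test}
g^{-r_+} w(t_+) + g^{-r_-} w(t_-) \ \leq \ w(t) \qquad \text{for all } t \in [-1,1].
\end{equation}
If $\sigma$ is certified, then so is every smaller positive exponent.

\begin{lma} \label{certify}
If $\sigma$ is certified at $\beta$, then $s(\beta) \geq \sigma$. If $s_1$ is certified at $\beta$, then $\nu_\beta(I) \leq 60|I|^{s_1}$ for every interval $I$.
\end{lma}

\begin{proof}
We have $M_0(x(t))=1$ and, for $k \geq 1$,
\[
M_k(x(t)) \ = \ M_{k-r_+}(x(t_+)) + M_{k-r_-}(x(t_-)),
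\]
where terms with negative index are zero. Induction using \eqref{test} gives $M_k(x(t)) \leq \frac32 g^k w(t)$, so Lemma \ref{frostman} applies with $C=3/2$. When $\sigma=s_1$ we have $g>2^{1-s_1}>1.11$, and the constant in that lemma is less than $6/0.11<60$.
\end{proof}

For positive integers $a \leq b$ define
\begin{equation} \label{delta}
\theta \ = \ \frac{\beta^b-\beta^a}{\beta^b+\beta^a} \qquad \text{and} \qquad \delta_{a,b}(\beta) \ = \ E - \theta - \beta^a(1+\theta).
\end{equation}
The point $\theta \in [0,1)$ is chosen so that $\beta^a(1+\theta) = \beta^b(1-\theta)$. The three cases we need are
\[
\delta_{4,4} = E-\beta^4, \qquad \delta_{4,5} = E - \frac{2\beta^5+\beta-1}{\beta+1}, \qquad \delta_{5,5} = E-\beta^5 .
\]
These vanish at $\tau_3$, $\chi$ and $\tau_4$ respectively. Indeed, $\tau_k^k(2-\tau_k)=1$, and the equation $\delta_{4,5}=0$ rearranges to $(\beta-1)(\beta^5-\beta^4-\beta^3-\beta^2-1)=0$.

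\subsection{Upper bound} \label{upper}

Suppose that $\delta_{a,b}(\beta)=0$. By \eqref{children} and \eqref{delta}, the word $10^{a-1}$ takes $x(\theta)$ to $x(-\theta)$, and the word $01^{b-1}$ takes $x(\theta)$ to itself. Since $N_n(L-x)=N_n(x)$, it follows that
\[
N_n(x(\theta)) \ \geq \ N_{n-a}(x(\theta)) + N_{n-b}(x(\theta)) \qquad \text{for } n \geq b.
\]
Hence $N_n(x(\theta)) \geq c \, g^n$ for some $c>0$, where $g>1$ solves $g^{-a}+g^{-b}=1$. By \eqref{count},
\begin{equation} \label{upperbound}
\limsup_{r \to 0} \frac{\log \nu_\beta([x(\theta)-r, \, x(\theta)+r])}{\log r} \ \leq \ \frac{\log(2/g)}{\log \beta}.
\end{equation}
For $\beta=\tau_4$ and $(a,b)=(5,5)$ we have $g=2^{1/5}$, and the right hand side is $s_1$. For $\beta=\chi$ and $(a,b)=(4,5)$ we have $g=\rho$, and the right hand side is $s_2$.

\subsection{Lower bound}

We will frequently use the exponent $0.847$, which is slightly larger than $s_2$.

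\subsubsection{A concave test function} \label{concave}

We first prove Proposition \ref{explicit}, by showing that the exponent which appears in it is certified. Let $\gamma = p/(1+p)$ and $\sigma = \log 2/\log \beta - \gamma$, so that $g=\beta^\gamma$, and let
\[
w(t) \ = \ \big( 1-|t|/E \big)^\gamma .
\]
Since $\beta>3/2$ we have $E>3$, and so $w$ takes values in $[2/3,1]$. By \eqref{return}, $g^{-r_\pm} w(t_\pm) \leq \big( (1 \pm t)/E \big)^\gamma$. It therefore suffices to show that
\[
(1-t)^\gamma + (1+t)^\gamma \ \leq \ (E-t)^\gamma \qquad \text{for } 0 \leq t \leq 1 .
\]
Now
\[
E-t \ = \ \frac{1-t}{2-\beta} + \frac{1+t}{\eta},
\]
so H\"older's inequality with exponents $1/\gamma$ and $1/(1-\gamma)$ gives
\[
(1-t)^\gamma + (1+t)^\gamma \ \leq \ (E-t)^\gamma \big( (2-\beta)^p + \eta^p \big)^{1-\gamma} \ \leq \ (E-t)^\gamma .
\]
This proves the proposition.

We apply it to two ranges of parameters. The quantities $2-\beta$, $\eta$ and $\log 2/\log \beta$ all decrease with $\beta$. On an interval of parameters it is thus enough to test the hypothesis at the left endpoint and to evaluate the exponent at the right endpoint. The following table shows that $0.847$ is certified on $[1.505, 1.65]$.
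\begin{center}
\begin{tabular}{c|c|c|c}
interval & $p$ & $(2-\beta)^p+\eta^p$ & exponent \\ \hline
$[1.505, 1.52]$ & $4$ & $<0.984$ & $>0.855$ \\
$[1.52, 1.55]$ & $5/2$ & $<0.979$ & $>0.867$ \\
$[1.55, 1.60]$ & $5/3$ & $<0.981$ & $>0.849$ \\
$[1.60, 1.65]$ & $9/8$ & $<0.991$ & $>0.854$
\end{tabular}
\end{center}

For $\beta \in [1.95,2)$ take $p = \log 2/\log(1/\eta)$, which is allowed because $2-\beta<\eta$. This certifies the exponent
\[
G(\beta) \ = \ \frac{\log 2}{\log \beta} - \frac{\log 2}{\log(2/\eta)} .
\]
We have $G(1.95)>0.8473$ and
\[
\frac{G'(\beta)}{\log 2} \ = \ \frac{1}{(\beta-1)^2 \, \eta \log^2(2/\eta)} - \frac{1}{\beta \log^2 \beta}.
\]
In this range $\eta \leq 1/19$, so $\eta \log^2(2/\eta)<0.7$, whereas $\beta \log^2 \beta>0.8$. Thus $G$ is increasing and $0.847$ is certified on $[1.95,2)$.

\subsubsection{Integer return times} \label{integer}

The argument above would apply equally well if the return times were real numbers, and it is not strong enough between $1.65$ and $1.95$. Here we consider the integer pairs individually. For $1 \leq a \leq b \leq \infty$ and a given exponent $\sigma$, write
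\[
R_{a,b}(\beta) \ = \ \frac{\beta^{-a}+\beta^{-b}}{\eta} \qquad \text{and} \qquad K_{a,b}(\beta) \ = \ g^{-a}+g^{-b}, \quad \text{where } g=2\beta^{-\sigma}.
\]
Call $(a,b)$ \emph{possible} at $\beta$ if $R_{a,b}(\beta) \leq 1$. By \eqref{pair}, the two return times, listed in increasing order, always form a possible pair. Hence, taking $w \equiv 1$, the exponent $\sigma$ is certified provided $K_{a,b}(\beta) \leq 1$ for every possible pair.

Both $R_{a,b}$ and $K_{a,b}$ decrease when $a$ or $b$ increases, and $K_{a,b}$ increases with $\beta$. Moreover, for $j \leq 7$ the function $\beta^j \eta$ decreases on $[1.65,2)$. This is because its logarithmic derivative is $j/\beta - 1/((2-\beta)(\beta-1))$, and $7(2-\beta)(\beta-1)<1.6$ in this range. So, if a pair whose finite entries are at most 7 is impossible at some $\beta \geq 1.65$, then it is impossible at all larger parameters.

Table \ref{tab} is read as follows. The third column lists pairs which are impossible from the left endpoint onwards, each followed by a lower bound for $R_{a,b}$ at that endpoint. These exclusions accumulate down the table. They show that every possible pair is, in each coordinate, at least as large as one of the pairs in the fourth column. The only exception is that in each starred row there is one further possible pair, shown in the last column. Each pair in the fourth column is followed by an upper bound for $K_{a,b}$ at the right endpoint.

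\begin{table}[ht]
\centering
\small
\begin{tabular}{l|c|l|l|c}
interval & $\sigma$ & excluded pairs, $R_{a,b}$ & remaining pairs, $K_{a,b}$ & exception \\ \hline
$[1.65,1.70]$ & $0.847$ & $(1,\infty)$: 1.12, \ $(2,3)$: 1.09 & $(2,4)$: 0.992, \ $(3,3)$: 0.963 & \\
$[1.70,1.72]$ & $0.847$ & $(2,4)$: 1.08 & $(2,5)$: 0.938, \ $(3,3)$: 0.992 & \\
$[1.72,1.79]$ & $0.847$ & $(2,5)$: 1.03, \ $(3,3)$: 1.01 & $(2,6)$: 0.972, \ $(3,4)$: 0.999 & \\
$[1.79,1.83]$ & $0.847$ & $(2,\infty)$: 1.17, \ $(3,4)$: 1.02 & $(3,5)$: 0.985, \ $(4,4)$: 0.969 & \\
$[1.83,1.845]$ & $0.847$ & $(3,5)$: 1.03 & $(3,6)$: 0.945, \ $(4,4)$: 0.996 & \\
$[1.845,1.856]^*$ & $0.847$ & $(3,6)$: 1.006 & $(3,7)$: 0.908, \ $(4,5)$: 0.938 & $(4,4)$ \\
$[1.856,\chi]$ & $s_2$ & $(4,4)$: 1.001 & $(3,7)$: 0.968, \ $(4,5)$: 1 & \\
$[\chi,1.894]^*$ & $s_2$ & $(3,\infty)$: 1.18 & $(4,6)$: 0.946, \ $(5,5)$: 0.935 & $(4,5)$ \\
$[1.894,1.915]$ & $0.847$ & $(4,5)$: 1.001 & $(4,6)$: 0.990, \ $(5,5)$: 0.980 & \\
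$[1.915,1.924]$ & $0.847$ & $(4,6)$: 1.01 & $(4,7)$: 0.953, \ $(5,5)$: 0.999 & \\
$[1.924,\tau_4]$ & $s_1$ & $(4,7)$: 1.01 & $(4,8)$: 0.905, \ $(5,5)$: 1 & \\
$[\tau_4,1.931]^*$ & $s_1$ & & $(4,8)$: 0.912, \ $(5,6)$: 0.944 & $(5,5)$ \\
$[1.931,1.95]$ & $0.847$ & $(5,5)$: 1.005 & $(4,8)$: 0.962, \ $(5,6)$: 0.995 &
\end{tabular}
\caption{Possible pairs of return times. The two entries equal to 1 are exact, by the definitions of $s_2$ and $s_1$.}
\label{tab}
\end{table}

In each unstarred row the stated exponent is therefore certified on the whole interval. For $\beta \in [1.856,\chi)$ both values of $K_{a,b}$ are strictly less than 1, so in fact some exponent larger than $s_2$ is certified.

In the starred rows the exceptional pair can have $K_{a,b}>1$. However, it can then only occur if one of the two orbits returns further from the centre of $S$ than $x(\theta)$, and the next lemma exploits this.

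\begin{lma} \label{critical}
Let $a \leq b$ be positive integers, let $\sigma>0$, and suppose that $1<g \leq \beta$ and $\delta = \delta_{a,b}(\beta) \geq 0$. If
\begin{equation} \label{critineq}
K_{a,b}(\beta) \ \leq \ 1 + \frac{\delta}{20 \, g^{b}},
\end{equation}
and $K_{a',b'}(\beta) \leq 0.95$ for every other possible pair $(a',b')$, then $\sigma$ is certified at $\beta$.
\end{lma}

\begin{proof}
With $\theta$ as in \eqref{delta}, let
\[
w(t) \ = \ 1 - \tfrac{1}{20} \max\{|t|-\theta, \, 0\},
\]
which takes values in $[0.95,1]$. If the return times do not form the pair $(a,b)$, then the left hand side of \eqref{test} is at most $0.95 \leq w(t)$. Otherwise we may assume, by the symmetry $t \mapsto -t$, that $r_+=a$ and $r_-=b$. By \eqref{return} and \eqref{delta},
\[
|t_+| - \theta \ \geq \ \delta + \beta^a(\theta-t) \qquad \text{and} \qquad |t_-| - \theta \ \geq \ \delta + \beta^b(t-\theta).
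\]
So one of the two orbits, with return time $r \in \{a,b\}$ say, ends at a point where $w$ is at most $1-(\delta+\beta^r|t-\theta|)/20$. Since $g^{-r} \geq g^{-b}$ and $g^{-r}\beta^r \geq 1$, the left hand side of \eqref{test} is at most
\[
K_{a,b}(\beta) - \frac{\delta}{20\,g^b} - \frac{|t-\theta|}{20} \ \leq \ 1 - \frac{|t-\theta|}{20} \ \leq \ w(t). \qedhere
\]
\end{proof}

In the three starred rows we have $1<g<1.2$, and Table \ref{tab} supplies the condition on the other pairs. It remains to check that $\delta \geq 0$ and that \eqref{critineq} holds. Let $\beta_0$ be the zero of $\delta_{a,b}$ found above and let $\beta_1$ be the right endpoint of the row. On $[\beta_0,\beta_1]$ we have $g^{-b} \geq 0.46$, as one sees by evaluating at $\beta_0$. We also have $\delta_{a,b}(\beta) \geq \kappa(\beta-\beta_0)$, with $\kappa$ as in the table below. Indeed, $E' = 2/(2-\beta)^2$ is at least $77$, $160$ and $381$ in the three cases, while the derivative of $E-\delta_{a,b}$ is at most $26$, $40$ and $70$ respectively.
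\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$(a,b)$ & $\sigma$ & $\beta_0$ & $\beta_1$ & $\kappa$ & $K_{a,b}(\beta_1)$ & $1+0.023\,\kappa(\beta_1-\beta_0)$ \\ \hline
$(4,4)$ & $0.847$ & $\tau_3$ & $1.856$ & $50$ & $<1.017$ & $>1.019$ \\
$(4,5)$ & $s_2$ & $\chi$ & $1.894$ & $120$ & $<1.012$ & $>1.015$ \\
$(5,5)$ & $s_1$ & $\tau_4$ & $1.931$ & $300$ & $<1.008$ & $>1.023$
\end{tabular}
\end{center}
The function $K_{a,b}(\beta) = 2^{-a}\beta^{a\sigma}+2^{-b}\beta^{b\sigma}$ is convex, and $K_{a,b}(\beta_0) \leq 1$ by Table \ref{tab}. Comparing the last two columns, we deduce that
\[
K_{a,b}(\beta) \ \leq \ 1+0.023\,\kappa(\beta-\beta_0) \ \leq \ 1+\frac{\delta_{a,b}(\beta)}{20\,g^b}
\]
on $[\beta_0,\beta_1]$, where the first inequality is strict for $\beta>\beta_0$. Thus the exponents in the starred rows are certified as well. For $\beta \in (\chi,1.894]$ the inequalities on $K$ required by Lemma \ref{critical} are all strict, so again some exponent larger than $s_2$ is certified.

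Together with Section \ref{concave} and Lemma \ref{certify}, this proves the following.

\begin{lma} \label{summary}
The exponent $s_1$ is certified at every $\beta \in [1.505,2)$. Moreover $s(\chi) \geq s_2$, and $s(\beta)>s_2$ for every other $\beta \in [1.505,2)$ outside $[1.924,1.931]$.
\end{lma}

\subsubsection{The jump at the tetranacci number} \label{jump}

The bounds obtained so far approach $s_1$ as $\beta \to \tau_4$. To do better we use the fact that the blocks $10000$ and $01111$, which have the same value in base $\tau_4$, have different values in every other base.

\begin{lma} \label{gap}
If $\beta \in [1.924,1.931]$ and $\beta \neq \tau_4$, then $s(\beta)>0.847$.
\end{lma}

\begin{proof}
Fix $x \in S$ and $k \geq 1$, and let $\mathcal{U}$ be the set of words counted by $M_k(x)$. Cutting at the successive visits to $S$ divides each $u \in \mathcal{U}$ into \emph{segments}.

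For a point $x(t) \in S$, let $h_\pm$ be the least integer $h \geq 1$ with $\beta^h(1 \pm t) \geq E-1$, or $\infty$ if there is none. By \eqref{children}, the two segments which can start at $x(t)$ begin with $10^{h_+-1}$ and $01^{h_--1}$. We call $h_\pm$ the \emph{type} of the corresponding segment. As in \eqref{pair} we have $\beta^{-h_+}+\beta^{-h_-} \leq \eta$. The pairs $(3,\infty)$ and $(4,7)$ are impossible in our range, so both types are at least 4, and if one of them equals 4 then the other is at least 8.

We now rewrite the beginning of each segment, leaving its remaining digits unchanged.
\begin{itemize}
\item In a segment of type 4, replace the initial block $1000$ or $0111$ by the symbol $A_1$ or $A_0$ respectively.
\item In a segment of type 5, 6 or 7, replace the initial block $10000$ or $01111$ by the single symbol $*$.
\item In a segment of type at least 8, replace the initial block $10^7$ or $01^7$ by the symbol $B_1$ or $B_0$ respectively.
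\end{itemize}
The resulting string is the \emph{skeleton} of $u$. It determines $u$ except for the choice of block at each $*$.

We claim that at most $C$ words of $\mathcal{U}$ share any given skeleton, where $C$ depends only on $\beta$. Let
\[
\Delta \ = \ \big| \beta^{-1}-\beta^{-2}-\beta^{-3}-\beta^{-4}-\beta^{-5} \big|,
\]
which is positive since $\beta \neq \tau_4$. Suppose that two words of $\mathcal{U}$ have the same skeleton and first differ at digit $n+1$. They differ only in blocks coded by $*$, and these begin at least five places apart. So their values $\sum_i \eps_i\beta^{-i}$ differ by at least
\[
\Delta \beta^{-n} \big( 1-\beta^{-5}-\beta^{-10}-\cdots \big) \ \geq \ \Delta\beta^{-n}/2 .
\]
Both words are admissible for $x$, so their values differ by at most $L\beta^{-k}$. Hence $\beta^{k-n} \leq 2L/\Delta$. The two words therefore agree except in a bounded number of final digits, which proves the claim.

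Give each symbol a length $\ell$, equal to the number of digits it stands for, and two weights $P$ and $Q$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
symbol & $\ell$ & $P$ & $Q$ & $-\frac{29}{30}\log P-\frac{1}{30}\log Q$ \\[1mm] \hline
$*$ & $5$ & $1/2$ & $0.78$ & $<0.6784$ \\
$A_0$, $A_1$ & $4$ & $5/8$ & $0.072$ & $<0.5421$ \\
$B_0$, $B_1$ & $8$ & $3/8$ & $0.019$ & $<1.0803$ \\
$0$, $1$ & $1$ & $1$ & $0.019$ & $<0.1322$
\end{tabular}
\end{center}
Let $P(u)$ and $Q(u)$ be the products of these weights over the skeleton of $u$. In each row the last entry is less than $0.1357\,\ell$. So, writing $g=e^{0.1357}$,
\begin{equation} \label{interp}
g^{-k} \ \leq \ P(u)^{29/30} \, Q(u)^{1/30} \qquad \text{for all } u \in \mathcal{U}.
\end{equation}

By the restriction on the types, the $P$-weights of the two segments starting at any point of $S$ add up to at most 1. Induction on $k$ then gives $\sum_{u \in \mathcal{U}} P(u) \leq 1$. The $Q$-weights of the seven symbols add up to 1, and no skeleton of total length $k$ is a proper prefix of another. Hence the sum of $Q$ over distinct skeletons is at most 1, and the claim gives $\sum_{u \in \mathcal{U}} Q(u) \leq C$. Summing \eqref{interp} and applying H\"older's inequality, we obtain
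\[
M_k(x) \, g^{-k} \ \leq \ \Big( \sum_{u \in \mathcal{U}} P(u) \Big)^{29/30} \Big( \sum_{u \in \mathcal{U}} Q(u) \Big)^{1/30} \ \leq \ C^{1/30}.
\]
By Lemma \ref{frostman},
\[
s(\beta) \ \geq \ \frac{\log 2 - 0.1357}{\log 1.931} \ > \ 0.847. \qedhere
\]
\end{proof}

\subsubsection{The remaining parameters} \label{conclusion}

We can now finish the proof of Theorem \ref{main}. For $\beta \in [1.505,2)$, parts \emph{1.} and \emph{3.} follow from Lemmas \ref{certify}, \ref{summary} and \ref{gap}. The lower bounds $s(\tau_4) \geq s_1$ and $s(\chi) \geq s_2$, combined with \eqref{upperbound}, give part \emph{2.}

Next let $\beta \in [2, 2.266]$. The cylinders of each level have disjoint interiors, so $\nu_\beta(I) \leq 3 \cdot 2^{-n}$ whenever $|I| \leq L\beta^{-n}$. Since $\log 2/\log \beta>0.847$ and $\beta/L<3$, it follows that $\nu_\beta(I) \leq 9|I|^{0.847}$ whenever $|I| \leq L$. As $0.78<L \leq 1$, the conclusions of parts \emph{1.} and \emph{3.} hold for these parameters too.

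Finally let $1<\beta<1.505$, and let $m$ be the least integer with $\beta^m \geq 1.505$. Then $\beta^m<1.505\,\beta<2.266$. By Lemma \ref{delete}, part \emph{1.} holds for $\beta$, and so does part \emph{3.} unless $\beta^m \in \{\chi,\tau_4\}$. In that case $\beta>\chi/1.505>1.25$, which forces $m=2$. Only two parameters are left, and for them we use the second part of Lemma \ref{delete}. In both cases below, the hypothesis of that lemma is most restrictive when $n$ is at the start of a period, and there it reduces to the stated inequality.
\\ \\
\noindent \textbf{Case 1: $\beta = \sqrt{\chi}$.} Let $A$ have gaps $2,3,2,3,\dots$. We have $\beta^{-2}+2\beta^{-5}<0.94<1$, and so
\[
s(\beta) \ \geq \ \frac{2\log 2}{5 \log \beta} \ > \ 0.87.
\]
\noindent \textbf{Case 2: $\beta = \sqrt{\tau_4}$.} Let $A$ have gaps $2,2,3,2,2,3,\dots$. We have $\beta^{-2}+\beta^{-4}+2\beta^{-7}<0.99<1$, and so
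\[
s(\beta) \ \geq \ \frac{3\log 2}{7 \log \beta} \ > \ 0.90.
\]
Both bounds exceed $s_2$, and the theorem is proved. \qed

\section{Extensions and further work}

Theorem \ref{main} shows that the set $\{s(\beta) : 1<\beta \leq 2\}$ begins with an isolated point, rather like the Markov spectrum. It would be interesting to continue the list and to locate its smallest accumulation point. The construction in Section \ref{upper} works for other pairs $(a,b)$ and produces further parameters with small Frostman exponent. To show that such a list is complete one would need a version of Lemma \ref{gap} near each of them, and we have not proved that $s_2$ is itself isolated. The minimisation problem for $D_q$ also remains open for $1<q<450$. The results of \cite{FF} and the computations in \cite{KPV} suggest that the minimiser is $\tau_3$ for small $q$, and we do not know whether it passes directly from $\tau_3$ to $\tau_4$ as $q$ increases. Our method follows only the most heavily covered points, and for moderate $q$ one would have to control the whole distribution of $N_n(x)$.

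\end{document}
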